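\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Qb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Motivic Serre invariants, torus actions, and the trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Lefschetz numbers of a complex hypersurface singularity have two classical descriptions. Let $f$ be a non-constant polynomial, let $x$ be one of its zeros, and let $M$ be the monodromy on the cohomology of the Milnor fiber $F_x$. If $h$ is an embedded resolution with $\mathrm{div}(f\circ h)=\sum N_iE_i$, then A'Campo's formula \cite{AC2} reads
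$$\Tr(M^d\,|\,H(F_x,\C))=\sum_{N_i|d}N_i\,\chi(h^{-1}(x)\cap E_i^o),$$
where $E_i^o$ is the part of $E_i$ lying on no other component. Denef and Loeser \cite{DL} found that this number is also the Euler characteristic of the space of $d$-jets $\gamma(s)$ at $x$ with $f(\gamma(s))\equiv s^d \bmod s^{d+1}$.

Nicaise and Sebag \cite[Theorem 5.4]{NS} showed that both results are instances of a trace formula over a complete discrete valuation ring $R$ with algebraically closed residue field. Suppose that a flat, generically smooth $R$-variety $X$ has a tame resolution $h:Y\to X$, with special fiber $\sum N_iE_i$, and let $Z$ be a proper subvariety of the special fiber of $X$. Then, for every $d>0$ invertible in $R$,
$$\chi\bigl(S_Z(\widehat{X(d)})\bigr)=\Tr\bigl(\varphi^d\,|\,H(\overline{]Z[})\bigr)=\sum_{N_i|d}N_i\,\chi(h^{-1}(Z)\cap E_i^o).$$
Here $S_Z$ is the motivic Serre invariant with support in $Z$, the scheme $X(d)$ is the totally ramified base change of degree $d$, and $\varphi$ is a generator of the tame Galois group, acting on the $\ell$-adic cohomology of the tube $]Z[$. The purpose of this article is to give a simpler proof of this theorem, under the same hypotheses and in every characteristic.

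The existing proofs in this generality determine the tame nearby cycles of $Y$ in detail. They start from Grothendieck's computation of the stalks \cite[I.3.3]{SGA7}, which rests on cohomological purity, or from a logarithmic version of it (see \cite{Na}). One must then know that the nearby cycles are lisse and tamely ramified on the strata. This is a separate result, proved in \cite[\S2.5]{Ni2} and \cite[\S3]{Sm}. Finally, Deligne's theorem on Euler characteristics of tame sheaves \cite{Il} converts local traces into global ones. For the Serre invariant, \cite[\S4]{NS} blows up strata repeatedly until a numerical condition on $d$ holds, and then studies the normalized base change. Nicaise's extension to special formal schemes \cite{Ni1} follows the same lines. Smeets \cite{Sm} and Bultot and Nicaise \cite{BN} work instead with regular log schemes and subdivisions of their fans. In residue characteristic zero, Hrushovski and Loeser \cite{HL} obtain trace formulas without any resolution, by means of Hrushovski--Kazhdan integration.

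From \cite{NS} we keep only the first step: by Berkovich's comparison theorem and additivity, one can work on a small piece of one stratum of $Y$. The main point is that the nearby cycles need not be computed where components cross. If $x_1$ is an equation of one of the components, then cup product with its Kummer class $c$ turns the nearby cycle sheaves into a complex. A $\G_m$-action on the local model gives an operator $D$ on each stalk with
$$Dc+cD=\text{a non-zero integer}.$$
So the complex is exact, and the crossing contributes nothing to the trace. Since the sheaves themselves cancel, their ramification plays no role. Away from the crossings there is only a Kummer cover, which is handled by the Euler characteristic formula on the curve $\G_m$. Thus purity, the computation of the stalks at the crossings, the tameness result and Deligne's theorem all drop out. On the other side, one explicit blow-up gives a weak N\'eron model for any $d$, with no induction, normalization or logarithmic geometry.

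Several ideas are borrowed. The use of a circle action to discard the crossings goes back to A'Campo \cite{AC1,AC2}, and $D$ is an \'etale analogue of contraction with the vector field of that action. Complexes given by cup product with a Kummer class, there the class of a uniformizer of $R$, occur in \cite{RZ}. The exactness of our complex could also be read off from the known description of the nearby cycles; our contribution is to prove it directly and to use it in place of that description. Sorting points by their orders of contact with the $E_i$ is the method of \cite{DL}, and our weak N\'eron model is an elementary counterpart of the logarithmic construction in \cite{BN}.

The article is organized as follows. Section \ref{prel} contains the definitions and the general facts on nearby cycles that we use. Section \ref{neron} constructs the weak N\'eron model, and Section \ref{tracesec} proves the trace formula (Theorem \ref{trace}). Section \ref{app}, which is not needed for that proof, derives from the same model the formula for the volume Poincar\'e series and its comparison with the motivic zeta function \cite[Theorems 7.6 and 9.10]{NS}.

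\section{Preliminaries}\label{prel}

\subsection{Notation and conventions}
Let $R$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$, and perfect residue field $k$ of characteristic exponent $p$. Let $\ell$ be a prime invertible in $k$. Varieties are reduced, separated and of finite type. For an $R$-scheme $V$, we write $V_s$ for the special fiber and $\widehat V$ for the $t$-adic completion. For $d>0$ prime to $p$, we set
$$R(d)=R[\pi]/(\pi^d-t),\qquad V(d)=V\times_R R(d).$$
The symbol $\chi$ denotes the $\ell$-adic Euler characteristic with compact supports. We write $H=\oplus_qH^q$ and $H_c=\oplus_qH^q_c$, and traces on graded spaces are alternating sums.

\subsection{Normal crossings}\label{snc}
Let $Y$ be a regular flat $R$-variety such that $Y_s=\sum_{i\in I}N_iE_i$ is a strict normal crossing divisor, and let $\cI_i$ be the ideal sheaf of $E_i$. For $\emptyset\ne J\subset I$, let $E_J^o$ be the smooth $k$-variety of points that lie on $E_i$ exactly when $i\in J$, and let $m_J=\gcd(N_j)_{j\in J}$.

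A \emph{$J$-chart} is an affine open $\Spec A\subset Y$, disjoint from the $E_i$ with $i\notin J$, together with generators $x_j$ of $\cI_j$ for $j\in J$. On such a chart,
$$t=u\prod_{j\in J}x_j^{N_j},\qquad u\in A^\times .$$
The $J$-charts cover $E_J^o$, and at each point of $E_J^o$ the $x_j$ are part of a regular system of parameters. If $m_J$ is prime to $p$, then $\widetilde E_J^o\to E_J^o$ denotes the usual \'etale cover, given on each $J$-chart by the equation $uz^{m_J}=1$.

A \emph{tame resolution} of a flat $R$-variety $X$ is a proper morphism $h:Y\to X$ that is an isomorphism on generic fibers, with $Y$ as above and all $N_i$ prime to $p$.

\subsection{Motivic Serre invariants with support}
All formal $R$-schemes are assumed flat, separated and topologically of finite type. Let $X_\infty$ be one with smooth generic fiber. Suppose that $X'_\infty\to X_\infty$ is an isomorphism on generic fibers, and that $U_\infty$ is an $R$-smooth open formal subscheme of $X'_\infty$. Then $U_\infty\to X_\infty$ is a \emph{N\'eron smoothening} if every point of $X_\infty$ with values in a finite unramified extension of $R$ lifts to $U_\infty$.

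For a subvariety $Z$ of $X_s$, the motivic Serre invariant $S_Z(X_\infty)$ is defined as the class of $U_s\times_{X_s}Z$ modulo $\LL-1$ in the Grothendieck ring of $Z$-varieties, for any N\'eron smoothening; see \cite{LS} and \cite[\S3.2]{NS}. Here $\LL$ is the class of the affine line. In particular,
\begin{equation}\label{serre}
\chi(S_Z(X_\infty))=\chi(U_s\times_{X_s}Z).
\end{equation}

\subsection{Tame nearby cycles}\label{nearby}
Suppose that $k$ is algebraically closed. Let $K^t$ be the tame closure of $K$, let $R^t$ be its valuation ring, and let $\varphi$ be a topological generator of $\mathrm{Gal}(K^t/K)$. For a separated $R$-scheme $V$ of finite type, the complex of tame nearby cycles is
$$\Psi_V=i^*Rj_*\Q_\ell,\qquad V_s\xrightarrow{\ i\ }V\times_RR^t\xleftarrow{\ j\ }V\times_RK^t,$$
defined as usual by a limit over the coefficient rings $\Z/\ell^n$. It carries cup products and an action of $\varphi$. The underlying complex does not change if $V/R$ is replaced by $V(d)/R(d)$.

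We use the following general facts. They are usually stated over a separable closure of $K$. The tame versions follow by taking invariants under wild inertia, which is an exact functor.
\begin{enumerate}
\item[(N1)] The cohomology sheaves $\Psi_V^q$ are constructible, and almost all of them vanish \cite[Th.~finitude, 3.2]{SGA4h}.
\item[(N2)] An $R$-morphism $g:V'\to V$ induces a map $g_s^*\Psi_V\to\Psi_{V'}$, compatible with composition and cup products. It is an isomorphism if $g$ is smooth along $V'_s$. In particular, $\Psi_V=\Q_\ell$ if $V$ is smooth over $R$ along $V_s$. If $g$ is proper and an isomorphism on generic fibers, then $\Psi_V=Rg_{s*}\Psi_{V'}$. These are the smooth and proper base change theorems \cite[XIII.2.1]{SGA7}.
\item[(N3)] Let $W$ be a closed subvariety of $V_s$. Its tube $]W[$ is the set of points of the generic fiber of $\widehat V$ that specialize to $W$, and $\overline{]W[}$ is the base change of this analytic space to the completion of $K^t$. There is a $\varphi$-equivariant isomorphism
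$H(\overline{]W[})\cong H(W,\Psi_V)$, where the left side is Berkovich's \'etale cohomology with coefficients in $\Q_\ell$ \cite[3.5]{Be}.
\end{enumerate}

Fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ over $R$. An invertible function $v$ on $V\times_RK$ then has a Kummer class in $H^1(V\times_RK,\Q_\ell)$. For any subvariety $W$ of $V_s$, we denote its image in $H^1(W,\Psi_V)$ by $\kappa(v)$. This class is fixed by $\varphi$, commutes with pull-back, and satisfies $\kappa(vv')=\kappa(v)+\kappa(v')$. If $v$ is invertible on all of $V$, then $\kappa(v)$ comes from the Kummer class of $v|_W$ in $H^1(W,\Q_\ell)$, so it vanishes when $W$ is a closed point.

\section{Weak N\'eron models after tame base change}\label{neron}

Let $Y$ be as in Subsection \ref{snc}, and fix $d>0$ prime to $p$. Let $B\to Y(d)$ be the blow-up of the ideal
$$\prod_{i\in I}\ \prod_{n=0}^{d}\,(\cI_i,\pi^n).$$
It is an isomorphism on generic fibers, and $B$ is flat over $R(d)$. Put
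$$\Delta=\Bigl\{a\in\N^I\ \Big|\ \sum_{i\in I}a_iN_i=d\Bigr\}.$$
For $a\in\Delta$, we say that a $Y(d)$-scheme $T$ has \emph{type $a$} if it is flat over $R(d)$ and $\cI_i\cO_T=\pi^{a_i}\cO_T$ for all $i$. Let $U_a$ be the largest open subscheme of $B$ of type $a$. It contains the generic fiber of $B$, and the special fibers $U_{a,s}$ are pairwise disjoint.

\begin{lemma}\label{univ}
Every $Y(d)$-scheme $T$ of type $a$ has a unique $Y(d)$-morphism to $U_a$.
\end{lemma}
\begin{proof}
The ideals $(\cI_i,\pi^n)\cO_T=\pi^{\min(a_i,n)}\cO_T$ are invertible, so $T\to Y(d)$ lifts uniquely to $B$. Let $x_i$ be a local generator of $\cI_i$. Locally on $B$, the ideal $(x_i,\pi^{a_i})$ has a generator $g$, and we write $x_i=gv$ and $\pi^{a_i}=gw$. On $T$, the functions $g$, $x_i$ and $\pi^{a_i}$ generate the same invertible ideal. Hence $v$ and $w$ are units at every point of the image of $T$, and this image lies in $U_a$.
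\end{proof}

\begin{lemma}\label{chart}
Let $a\in\Delta$, and let $J=\{i\,|\,a_i>0\}$ be its support. Then $U_{a,s}$ lies over $E_J^o$. Over a $J$-chart $\Spec A$, the scheme $U_a$ is the spectrum of
$$C=A[\pi,y_j^{\pm1}]_{j\in J}\Big/\Bigl((x_j-\pi^{a_j}y_j)_{j\in J},\ u\prod_{j\in J}y_j^{N_j}-1\Bigr),$$
and $U_{a,s}$ is isomorphic to $\widetilde E_J^o\times_k\G_m^{|J|-1}$ as a scheme over $E_J^o$. In particular, $U_a$ is smooth over $R(d)$ along its special fiber.
\end{lemma}
\begin{proof}
At a point of $U_{a,s}$, the ideal $\cI_i\cO=\pi^{a_i}\cO$ is proper if and only if $i\in J$. This gives the first assertion.

The equations of $C$ imply $\pi^d=t$, so $\Spec C$ is a $Y(d)$-scheme. Modulo $\pi$, they become the $x_j$ followed by $u\prod y_j^{N_j}-1$. Thus $\pi$, followed by the equations of $C$, is a regular sequence in the local ring of $A[\pi,y_j^{\pm1}]$ at each common zero. A regular sequence in a Noetherian local ring can be permuted, so $\pi$ is not a zero divisor in $C$. Therefore $\Spec C$ has type $a$.

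On any scheme of type $a$ over $\Spec A$, there are unique units $y_j$ with $x_j=\pi^{a_j}y_j$, and they satisfy $u\prod y_j^{N_j}=t/\pi^d=1$. So $\Spec C$ has the universal property of Lemma \ref{univ}, and it coincides with $U_a$ over $\Spec A$.

Finally, the vector $(N_j/m_J)_{j\in J}$ is primitive. After a monomial change of the variables $y_j$, we may take $z=\prod y_j^{N_j/m_J}$ as one of them. Then $\Spec C/\pi C$ is defined in $E_J^o\times_k\G_m^{|J|}$ by $uz^{m_J}=1$. It is smooth over $k$, because $m_J$ divides $d$ and so is prime to $p$.
\end{proof}

\begin{prop}\label{model}
Let $U=\bigcup_{a\in\Delta}U_a$. Then $\widehat U\to\widehat{Y(d)}$ is a N\'eron smoothening over $R(d)$, with special fiber $U_s=\bigsqcup_{a\in\Delta}U_{a,s}$.
\end{prop}
\begin{proof}
The formal scheme $\widehat U$ is open in $\widehat B$, and smooth by Lemma \ref{chart}. Consider a point of $Y(d)$ with values in a finite unramified extension $R'$ of $R(d)$, and write $\cI_iR'=\pi^{a_i}R'$. Since $\prod\cI_i^{N_i}=(t)$, we have $a\in\Delta$. By Lemma \ref{univ}, the point lifts to $U_a$.
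\end{proof}

\begin{remark}
The construction also applies to a regular formal $R$-scheme whose special fiber has strict normal crossings. On an open $\Spf A$, the formal blow-up is the completion of the algebraic one, so it suffices to apply the proofs above to $\Spec A$ and to complete.
\end{remark}

\section{The trace formula}\label{tracesec}

In this section $k$ is algebraically closed, $Y$ is as in Subsection \ref{snc}, and $d$ and all the $N_i$ are prime to $p$. For a locally closed subvariety $W$ of $Y_s$, we put
\begin{equation}\label{lef}
L(W)=\Tr\bigl(\varphi^d\,|\,H_c(W,\Psi_Y)\bigr)=\sum_q(-1)^q\Tr\bigl(\varphi^d\,|\,H_c(W,\Psi_Y^q)\bigr).
\end{equation}
The second equality comes from the hypercohomology spectral sequence. The number $L(W)$ depends only on an open neighborhood of $W$ in $Y$.

\begin{lemma}\label{crossing}
If $W\subset E_J^o$ is contained in a $J$-chart and $|J|\geq2$, then $L(W)=0$.
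\end{lemma}
\begin{proof}
We replace $Y$ by the chart and write $J=\{1,\ldots,r\}$. The function $x_1$ is invertible on the generic fiber. Its Kummer class $c=\kappa(x_1)$ has degree one, so $c^2=0$, and we get a bounded $\varphi$-equivariant complex of constructible sheaves
\begin{equation}\label{complex}
0\longrightarrow\Psi_Y^0\xrightarrow{\ c\ }\Psi_Y^1\xrightarrow{\ c\ }\Psi_Y^2\xrightarrow{\ c\ }\cdots
\end{equation}
By \eqref{lef} and the additivity of traces, it is enough to prove that \eqref{complex} is exact at each closed point $P$ of $E_J^o$.

\emph{Reduction to a monomial equation.} Pass to the \'etale cover $w^{N_1}=u$ and replace $x_1$ by $wx_1$. This does not change the stalk of \eqref{complex}, since $\kappa(w)$ vanishes at a closed point. So we may assume that $u=1$. Extend $x_1,\ldots,x_r$ to a regular system of parameters $x_1,\ldots,x_n$ at $P$. These functions map a neighborhood of $P$ to
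$$V=\Spec R[x_1,\ldots,x_n]/(x_1^{N_1}\cdots x_r^{N_r}-t),$$
and they send $P$ to the origin $o$ of $V_s$. The local rings at $P$ and $o$ are both regular, with residue field $k$ and parameters $x_1,\ldots,x_n$, so the map is \'etale at $P$. By (N2), it remains to show that multiplication by $c$ is exact on the graded algebra $H=\oplus_q(\Psi^q_V)_o$.

\emph{The homotopy.} Since $r\ge2$, the group $\G_{m,R}$ acts on $V$ by
$$\alpha:\G_{m,R}\times_RV\to V,\qquad(\lambda,x)\mapsto(\lambda^{N_2}x_1,\lambda^{-N_1}x_2,x_3,\ldots,x_n).$$
Both $\alpha$ and the projection $\mathrm{pr}$ to $V$ send $G=\G_{m,k}\times\{o\}$ to $o$. They induce homomorphisms of graded algebras
$$\alpha^*,\ \mathrm{pr}^*:H\longrightarrow H'=H(G,\Psi_{\G_{m,R}\times_RV}).$$
As $\mathrm{pr}$ is smooth, the complex $\Psi_{\G_{m,R}\times_RV}|_G$ is constant with value $(\Psi_V)_o$. The space $H(G,\Q_\ell)$ has a basis consisting of $1$ and $\theta=\kappa(\lambda)$. So, viewing $H$ as a subalgebra of $H'$ through $\mathrm{pr}^*$, we can write each element of $H'$ uniquely as $b_0+\theta b_1$ with $b_0,b_1\in H$.

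Restriction to the section $\lambda=1$ kills $\theta$, and $\alpha$ and $\mathrm{pr}$ are both the identity on this section. Hence
$$\alpha^*b=b+\theta\,D(b)\qquad(b\in H)$$
for a linear map $D:H\to H$ of degree $-1$. Moreover, $\alpha^*c=\kappa(\lambda^{N_2}x_1)=c+N_2\theta$. Using $\theta^2=0$ and $c\theta=-\theta c$, we find
$$\alpha^*(cb)=(c+N_2\theta)(b+\theta D(b))=cb+\theta\,\bigl(N_2b-cD(b)\bigr).$$
This says that
$$D(cb)+cD(b)=N_2\,b.$$
If $cb=0$, then $b=c\,D(b)/N_2$, which proves exactness.
\end{proof}

For the remaining strata we need a well-known special case of the theorem of Deligne in \cite{Il}. We include the standard direct argument.

\begin{lemma}\label{kummer}
Let $u:W\to\G_{m,k}$ be a morphism of $k$-varieties, and let $\cK$ be a lisse $\Qb$-sheaf of rank one on $\G_{m,k}$ that is tame at $0$ and $\infty$. Then $\chi(W,u^*\cK)=\chi(W)$.
\end{lemma}
\begin{proof}
Let $\cF$ be a constructible $\Qb$-sheaf on $\G_m$, lisse of rank $n$ on a dense open $O$. The Grothendieck--Ogg--Shafarevich formula \cite{Ra} states that
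$$\chi(\G_m,\cF)=n\,\chi(O)-\sum_{x\in\mathbb{P}^1\setminus O}\mathrm{Sw}_x(\cF)+\sum_{x\in\G_m\setminus O}\dim\cF_x,$$
where $\mathrm{Sw}$ is the Swan conductor. No term on the right changes when $\cF$ is tensored with $\cK$. Applying this to the sheaves $R^qu_!\Qb$, and using the projection formula, we get
\[
\chi(W,u^*\cK)=\chi(\G_m,Ru_!\Qb\otimes\cK)=\chi(\G_m,Ru_!\Qb)=\chi(W).\qedhere
\]
\end{proof}

\begin{lemma}\label{single}
Suppose that $W\subset E_i^o$ is contained in an $\{i\}$-chart, and let $\widetilde W$ be its inverse image in $\widetilde E_i^o$. Then $\chi(\widetilde W)=N_i\chi(W)$. Moreover, $L(W)=N_i\chi(W)$ if $N_i$ divides $d$, and $L(W)=0$ otherwise.
\end{lemma}
\begin{proof}
We may assume that $Y=\Spec A$ and $t=ux^N$, with $N=N_i$. Lemma \ref{chart}, applied over $R(N)$ with $a_i=1$, gives the scheme
$$Y'=\Spec A[y]/(uy^N-1),\qquad\pi=x/y.$$
It is finite over $Y(N)$, has the same generic fiber, and is smooth over $R(N)$ along its special fiber $\widetilde E_i^o$. By (N2), we have $\Psi_Y=\rho_*\Q_\ell$, where $\rho$ is the cover $\widetilde E_i^o\to E_i^o$.

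The automorphism $\varphi$ fixes $x$ and multiplies $\pi$ by a primitive $N$-th root of unity $\zeta$. It therefore acts on $\rho_*\Q_\ell$ through the deck transformation $y\mapsto\zeta^{-1}y$. Now $\rho$ is the pull-back along $u$ of the tame cyclic cover $y\mapsto y^{-N}$ of $\G_m$. Decomposing into eigenspaces gives
$$\rho_*\Qb=\bigoplus_{\varepsilon\in\Qb,\ \varepsilon^N=1}u^*\cK_\varepsilon,$$
where each $\cK_\varepsilon$ is a tame lisse sheaf of rank one on $\G_m$, and $\varphi$ acts on $u^*\cK_\varepsilon$ as the scalar $\varepsilon$. By Lemma \ref{kummer}, we obtain $\chi(\widetilde W)=N\chi(W)$ and $L(W)=\chi(W)\sum_\varepsilon\varepsilon^d$. The last sum is $N$ if $N|d$, and zero otherwise.
\end{proof}

\begin{theorem}[Trace formula, {\cite[Theorem 5.4]{NS}}]\label{trace}
Let $X$ be a flat $R$-variety with smooth generic fiber, and let $h:Y\to X$ be a tame resolution, with $Y_s=\sum_{i\in I}N_iE_i$. For every subvariety $Z$ of $X_s$ that is proper over $k$, and every $d>0$ prime to $p$,
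$$\chi\bigl(S_Z(\widehat{X(d)})\bigr)=\Tr\bigl(\varphi^d\,|\,H(\overline{]Z[})\bigr)=\sum_{N_i|d}N_i\,\chi(h^{-1}(Z)\cap E_i^o).$$
\end{theorem}
\begin{proof}
Since $h$ is proper and an isomorphism over $K$, it identifies the generic fibers of $\widehat Y$ and $\widehat X$, and also the tubes of $W=h^{-1}(Z)$ and $Z$. In particular, the formal scheme $\widehat U$ of Proposition \ref{model} is a N\'eron smoothening of $\widehat{X(d)}$. As $W$ is proper, \eqref{serre} and (N3) turn the assertion into
\begin{equation}\label{three}
\chi(U_s\times_{Y_s}W)=L(W)=\sum_{N_i|d}N_i\,\chi(W\cap E_i^o).
\end{equation}
We prove \eqref{three} for every locally closed $W\subset Y_s$. All three terms are additive when $W$ is cut into a closed subvariety and its complement. So we may assume that $W$ lies in a stratum $E_J^o$ and in a $J$-chart. By Lemma \ref{chart}, the scheme $U_s\times_{Y_s}W$ is then a disjoint union of copies of
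$$(\widetilde E_J^o\times_{E_J^o}W)\times_k\G_m^{|J|-1},$$
one for each $a\in\Delta$ with support $J$.

If $|J|\geq2$, all three terms of \eqref{three} vanish: the first because $\chi(\G_m)=0$, the second by Lemma \ref{crossing}, and the third because $W$ meets no $E_i^o$. If $J=\{i\}$, there is exactly one such $a$ when $N_i|d$, and none otherwise, so \eqref{three} is Lemma \ref{single}.
\end{proof}

\section{Applications to motivic zeta functions}\label{app}

Let $R=k[[t]]$, where $k$ is any field of characteristic zero. Let $Y_\infty$ be a regular formal $R$-scheme of pure relative dimension $m$, such that $Y_s=\sum_{i\in I}N_iE_i$ has strict normal crossings. Let $\omega$ be a gauge form, that is, a nowhere vanishing $m$-form, on its generic fiber. We denote by $\mu_i$ the order of $\omega$ at the generic point of $E_i$, measured against a generator of $\Omega^m_{Y_\infty/R}$ modulo torsion.

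Write $\mathcal M_{Y_s}$ for the Grothendieck ring of $Y_s$-varieties with $\LL$ inverted. The motivic integral of $\omega$ over $R(d)$ is by definition
$$F(Y_\infty,\omega;d)=\LL^{-m}\sum_\Gamma[\Gamma]\,\LL^{-\mathrm{ord}_\Gamma\omega}\in\mathcal M_{Y_s},$$
where $\Gamma$ runs through the connected components of the special fiber of any N\'eron smoothening of $Y_\infty\times_RR(d)$; see \cite{LS} and \cite[\S6.1]{NS}.

\begin{theorem}[{\cite[Theorem 7.6 and Corollary 7.7]{NS}}]\label{volume}
In $\mathcal M_{Y_s}[[T]]$,
$$\sum_{d>0}F(Y_\infty,\omega;d)\,T^d=\LL^{-m}\sum_{\emptyset\ne J\subset I}(\LL-1)^{|J|-1}[\widetilde E_J^o]\prod_{j\in J}\frac{\LL^{-\mu_j}T^{N_j}}{1-\LL^{-\mu_j}T^{N_j}}.$$
\end{theorem}
\begin{proof}
Fix $d$, and let $a\in\Delta$ have support $J$. Lemma \ref{chart} gives $[U_{a,s}]=(\LL-1)^{|J|-1}[\widetilde E_J^o]$. It suffices to show that $\omega$ has order $\sum_ja_j\mu_j$ along $U_{a,s}$, since the formula then follows from Proposition \ref{model} by summing geometric series.

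We work near a closed point of $E_J^o$, and extend the $x_j$ to a regular system of parameters $x_0,\ldots,x_m$. Put $e_i=dx_i/x_i$ for $i\in J$, and $e_i=dx_i$ for the other indices. The logarithmic derivative of $t=u\prod x_j^{N_j}$ is a relation $\sum_ig_ie_i=0$, with $g_i$ regular and $g_j\equiv N_j\bmod x_j$ for $j\in J$. These $g_j$ are units, so the forms $\omega_j=\bigwedge_{i\ne j}e_i$, for $j\in J$, agree up to units.

Eliminating $e_j$ by this relation, we see that $\omega_j$ is a gauge form on the generic fiber, and that it generates $\Omega^m_{Y_\infty/R}$ modulo torsion at the generic point of $E_j$. Since regular local rings are factorial, $\omega/\omega_j$ is a unit times $\prod_{i\in J}x_i^{\mu_i}$. On $\widehat U_a$ we have $e_i=dy_i/y_i$ for $i\in J$. Hence $e_0,\ldots,e_m$ generate $\Omega^1_{\widehat U_a/R(d)}$, and $\omega_j$ generates $\Omega^m_{\widehat U_a/R(d)}$. The claim now follows from $x_i=\pi^{a_i}y_i$.
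\end{proof}

Now let $X$ be a smooth irreducible $k$-variety of dimension $m+1$, with a gauge form $\eta$, and let $f:X\to\Spec k[t]$ be dominant. The Gelfand--Leray form $\eta/df$ is the relative $m$-form characterized by $df\wedge(\eta/df)=\eta$. Take an embedded resolution $h:Y\to X$ of $f$, with $\mathrm{div}(f\circ h)=\sum N_iE_i$ and $K_{Y/X}=\sum(\nu_i-1)E_i$. By Denef and Loeser's formula \cite[Theorem 3.3.1]{DL2}, the motivic zeta function of $f$ is
\begin{equation}\label{zeta}
Z_f(T)=\sum_{\emptyset\ne J\subset I}(\LL-1)^{|J|-1}[\widetilde E_J^o]\prod_{j\in J}\frac{\LL^{-\nu_j}T^{N_j}}{1-\LL^{-\nu_j}T^{N_j}}.
\end{equation}

\begin{cor}[{\cite[Theorem 9.10]{NS}}]
In $\mathcal M_{X_s}[[T]]$,
$$\sum_{d>0}F(\widehat X,\eta/df;d)\,T^d=\LL^{-m}Z_f(\LL T).$$
\end{cor}
\begin{proof}
As in \cite{NS}, we compute the left side on $\widehat Y$ and compare it with \eqref{zeta}. Keep the notation of the previous proof, but take differentials over $k$. Then $df/f=\sum g_ie_i$ on $Y$, so $df\wedge\omega_j=\pm g_jf\,e_0\wedge\cdots\wedge e_m$. On the other hand, $h^*\eta$ is a unit times $\prod_{i\in J}x_i^{\nu_i}\,e_0\wedge\cdots\wedge e_m$. Thus $\eta/df$ has order $\mu_j=\nu_j-N_j$ along $E_j$, and Theorem \ref{volume} gives the result.
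\end{proof}

\end{document}
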